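% Claude. Autonomous unpublished manuscript
\input amstex\documentstyle{amsppt}
\pagewidth{12.5cm}\pageheight{19cm}\magnification\magstep1
\NoBlackBoxes
\topmatter
\title On the Steinberg character of a Kac-Moody group\endtitle
\endtopmatter
\document

\define\tr{\text{\rm tr}}
\define\pr{\text{\rm pr}}
\define\CC{\bold C}
\define\RR{\bold R}
\define\ZZ{\bold Z}
\define\cA{\Cal A}
\define\cB{\Cal B}
\define\cD{\Cal D}
\define\cL{\Cal L}
\define\cR{\Cal R}
\define\cX{\Cal X}
\define\fT{\frak T}

\head 1. Introduction\endhead
\subhead 1.1\endsubhead
Let $G$ be a complete split Kac-Moody group over a finite field $F_q$ of characteristic $p$, that is, the closure of the group of Tits \cite{T} in the automorphism group of its positive building \cite{RR}. Let $W$ be its Weyl group and let $B$ be the stabilizer of a chamber. Then $B=TU$, where $T$ is a finite split torus and $U$ is an open pro-$p$ subgroup. Modulo the centre, the split simply connected almost simple groups over $F_q((\epsilon))$ are of this form; for them $W$ is affine and $B$ is an Iwahori subgroup.

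Let $V$ be a smooth complex representation of $G$ which is generated by $V^B$, with $\dim V^B<\infty$. The basic example is the Steinberg representation $\bold S$, the irreducible representation whose $B$-fixed vectors afford the sign character of the Hecke algebra. We shall see that $V$ is admissible (Proposition 2.2). It therefore has a character $\phi_V$, which is a distribution on $G$.

The study of characters of reductive $p$-adic groups starts from the regularity theorem of Harish-Chandra \cite{H}: an irreducible character is a locally integrable function, and it is locally constant on a dense open set. We show that both assertions fail beyond the affine case, when $q$ is large, although the explicit formulas of Kim and Lusztig \cite{KL} persist. Three kinds of open subsets of $G$ are considered:

(a) the double cosets $BwB$ with $w\in W$ regular (see 3.1);

(b) the cosets $tU$ with $t\in T$ very regular, meaning that $\gamma(t)\ne1$ for every real root $\gamma$;

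(c) the remaining cosets $tU$, $t\in T$.

On a set of type (a), $\phi_V$ is the constant $q^{-l(w)}\tr(\fT_w,V^B)$, where $\fT_w$ is the standard basis element of the Hecke algebra (Theorem 3.2). On a set of type (b), $\phi_V$ is the constant $\dim V^B$ (Theorem 4.4). These results correspond to the cases $y\in Y^{++}$ and $y=0$ of \cite{KL, 4.3}.

Our main result, Theorem 4.6, concerns (c). We say that a distribution is {\it nowhere a measure} on an open set if its restriction to every nonempty open subset fails to be a Radon measure.

{\it Assume that $W$ is irreducible, infinite and not affine, and that $q$ is sufficiently large. If $G$ acts nontrivially on $V$, then there is a coset $tU$ on which $\phi_V$ is nowhere a measure.}

Thus $\phi_V$ is not locally integrable, and the set on which it is locally constant is not dense. For $V=\bold S$ the description is nearly complete: apart from a proportion $O(1/q)$ of the elements of $T$, the character is equal to $1$ on $tU$ if $t$ is very regular, and is nowhere a measure on $tU$ otherwise (Corollary 4.7).

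The reason is the following. The real roots which are trivial on $t$ form a root system. If $W$ is affine, this system has finitely many simple roots. If $W$ is not amenable and the system is nonempty, it typically has infinitely many, and these contribute independent oscillating terms to the character.

The bound on $q$ depends only on the root datum, but it is not made explicit. We do not settle the case of small $q$ (see however 5.7), nor that of hyperbolic groups of rank $2$, whose Weyl group is affine.

\subhead 1.2\endsubhead
For reductive groups over $F_q((\epsilon))$ the regularity theorem is proved in \cite{CGH} when $p$ is large; see \cite{AG} for work on small $p$. Much of the harmonic analysis of $p$-adic groups has been carried over to groups acting on arbitrary buildings. We mention \cite{DJ} for cohomology, \cite{HR} for smooth representations, \cite{CT} for the Howe-Moore property, \cite{CLT} for modules induced from the Hecke algebra and \cite{HS} for the cocentre of that algebra. We know of no earlier work on the distributions $\phi_V$ for non-affine $W$.

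Several of our tools are adapted from known ones. Proposition 2.2 extends a result of Borel \cite{B}, and the compactness argument behind it is close to those of \cite{CL}. The operator in 2.4 is modelled on the support projections of Meyer and Solleveld \cite{MS}, and Theorem 2.5 on the character formula of Schneider and Stuhler \cite{SS}. The iteration used to prove that theorem is due to B\'edard and Lusztig, see \cite{L}. Section 3 follows the method of Casselman \cite{C}. The test functions in 5.4 are classical Riesz products. The counting in 5.6 was suggested by the theory of invariant percolation on nonamenable groups \cite{BLPS}.

\subhead 1.3\endsubhead {\it Notation.}
Sections 2 and 3 apply to a wider class of groups, which we now describe. Let $(W,\{s_i;i\in I\})$ be a Coxeter system with $I$ finite and with length function $l$. A subset $J\subset I$ is spherical if $W_J=\langle s_j;j\in J\rangle$ is finite. For $x\in W$ the set $\cL(x)=\{i\in I;l(s_ix)<l(x)\}$ is spherical.

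Let $\cB$ be a thick locally finite building of type $W$. We regard it as a set of chambers with Weyl distance $\delta$ and distance $d=l\circ\delta$, as in \cite{AB, Ch.5}. The projection onto a residue $R$ is denoted by $\pr_R$. If $R$ has type $J$ and $C\in R$, then $\pr_R(D)=C$ if and only if $J\cap\cL(\delta(C,D))=\emptyset$.

We fix an apartment $\cA$ and identify it with $W$; the chamber $1$ is denoted by $C_0$. Let $\alpha_i=\{y\in W;i\notin\cL(y)\}$. The {\it roots} are the half-apartments $x\alpha_i$ ($x\in W$, $i\in I$), and a root is positive if it contains $C_0$. A root $\gamma$ has a complement $-\gamma$ in $\cA$, a wall $\{\gamma,-\gamma\}$ and a reflection $r_\gamma$. Two roots $\beta,\gamma$ are {\it parallel} if $r_\beta r_\gamma$ has infinite order; one of the four sets $\pm\beta\cap\pm\gamma$ is then empty. A panel {\it borders} $\gamma$ if it has exactly one chamber in $\gamma$.

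Let $G$ be a closed group of type preserving automorphisms of $\cB$. For $Z\subset\cB$ let $G_Z$ be the pointwise stabilizer of $Z$, and let $B=G_{C_0}$. We assume:

(a) for each $w\in W$, $G$ is transitive on the pairs $(C,D)$ with $\delta(C,D)=w$;

(b) if a panel $\pi$ borders a root $\gamma$, then $G_\gamma$ is transitive on $\pi-\gamma$.

These conditions hold whenever $G$ is strongly transitive on the complete system of apartments. For a Kac-Moody group they come from the $BN$-pair and the root subgroups.

We use the left Haar measure for which $B$ has volume $1$. Let $\fT_w$ be the characteristic function of $BwB=\{g\in G;\delta(C_0,gC_0)=w\}$ and let $q_w$ be the volume of this set. The $\fT_w$ form the standard basis of the Iwahori-Hecke algebra $H$ of $W$.

Throughout, $V$ is a smooth representation of $G$ generated by $V^B$, with $\dim V^B<\infty$. Every finite dimensional $H$-module $E$ occurs as $V^B$: one can take $V=\CC[\cB]\otimes_HE$. For a compact subgroup $K$ let $e_K:V\to V$ be the average over $K$. For a chamber $C$ we put $e_C=e_{G_C}$ and $V_C=e_CV$, so that $V=\sum_CV_C$. The relations in $H$ give:

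(c) $e_Ce_{C'}e_{C''}=e_Ce_{C''}$ if $d(C,C'')=d(C,C')+d(C',C'')$; moreover $e_C:V_{C'}\to V_C$ is always bijective.

For $v\in V_D$ the vector $gv$ depends only on $gD$. Hence:

(d) if $K\subset K'$ are compact subgroups and $KD=K'D$, then $e_K=e_{K'}$ on $V_D$.

\head 2. Iwahori spherical representations: a fixed point formula\endhead
\proclaim{Lemma 2.1} Let $K$ be an open subgroup of $B$. There is a finite set $S(K)$ of positive roots with the following property. If $\gamma\notin S(K)$ is a positive root and the panel $\pi$ borders $\gamma$, then $K\cap G_\gamma$ is transitive on $\pi-\gamma$.
\endproclaim
\noindent{\it Proof.}
The group $G_\cA$ is the intersection of the compact groups $G_Z$, where $Z\subset\cA$ is finite and nonempty. So one of these groups $G_Z$ lies in the open set $KG_\cA$. Let $S(K)$ be the finite set of positive roots which do not contain $Z$. If $\gamma\supset Z$, then $G_\cA\subset G_\gamma\subset KG_\cA$, so that $G_\gamma=(K\cap G_\gamma)G_\cA$. Since $G_\cA$ fixes a chamber of $\pi-\gamma$, the lemma follows from 1.3(b). \qed

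\proclaim{Proposition 2.2} The representation $V$ is admissible.
\endproclaim
\noindent{\it Proof.}
Let $K$ be an open normal subgroup of $B$. Let $C,C'$ be adjacent chambers of $\cA$ with $C\in\gamma$ and $C'\notin\gamma$, where $\gamma$ is a positive root outside $S(K)$. By 2.1 and 1.3(d) we have $e_{K\cap G_\gamma}=e_C$ on $V_{C'}$. By 1.3(c) it follows that $e_KV_{C'}=e_KV_C$.

Hence, for $C\in\cA$, the space $e_KV_C$ depends only on the set of roots in $S(K)$ which contain $C$. Since $\cB=B\cA$, we obtain $\dim V^K\le[B:K]\,2^{\sharp S(K)}\dim V^B$. \qed

We can now define $\phi_V(f)$, for $f$ locally constant with compact support, as the trace of $\int_Gf(g)g\,dg$ on $V$.

\subhead 2.3\endsubhead
Let $R$ be a spherical residue. Its stabilizer $P_R$ is compact and open. Let $\epsilon_R$ be the projection of $V$ onto the sum of those $P_R$-isotypic components whose type occurs in $\CC[R]$. Its image is the finite dimensional space $V_R=\sum_{C\in R}V_C$, and $e_C\epsilon_R=e_C$ for $C\in R$. An element which acts trivially on $R$ acts trivially on $V_R$. We show:

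(a) if $D\in\cB$ and $C=\pr_R(D)$, then $\epsilon_Re_D=e_Ce_D$.

Let $L=G_D\cap P_R$, a subgroup of $G_C$. If $C_1,C_2\in R$ and $\delta(C,C_1)=\delta(C,C_2)$, then $\delta(D,C_1)=\delta(D,C_2)$. By 1.3(a), $L$ and $G_C$ therefore have the same orbits on $R$. Hence they have the same fixed vectors in $V_R$. For $v\in V_D$ the vector $\epsilon_Rv$ is fixed by $L$, so that $\epsilon_Rv=e_C\epsilon_Rv=e_Cv$. This proves (a).

\subhead 2.4\endsubhead
In this subsection $J,J'$ denote spherical subsets of $I$. Put $c_J=\sum_{J'\supset J}(-1)^{\sharp(J'-J)}$, and write $c(R)=c_J$ if $R$ is a residue of type $J$. For spherical $J_1$ we have $\sum_{J\supset J_1}c_J=1$. By inclusion and exclusion we deduce:

(a) if $J_1,J_2$ are disjoint and $J_1\cup J_2$ is spherical, then the sum of the $c_J$ with $J\supset J_1$ and $J\cap J_2=\emptyset$ is $1$ when $J_2=\emptyset$ and is $0$ otherwise.

Let $Y$ be the set of chambers fixed by an open normal subgroup $K$ of $B$. It is $B$-stable and convex. It is also finite: if $C\in Y\cap\cA$, then by 2.1 every positive root which does not contain $C$ lies in $S(K)$. These sets $Y$ exhaust $\cB$ as $K$ shrinks. We put
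$$\epsilon_Y=\sum_{R\cap Y\ne\emptyset}c(R)\epsilon_R,$$
a finite sum over spherical residues. This operator has finite rank and commutes with $B$.

Let $D\in Y$. By convexity, $R$ meets $Y$ if and only if $\pr_R(D)\in Y$. Using 2.3(a) and then (a), we obtain
$$\epsilon_Ye_D=\sum_{C\in Y}\Bigl(\sum_{J\cap\cL(\delta(C,D))=\emptyset}c_J\Bigr)e_Ce_D=e_D.$$
Thus any given vector of $V$ is fixed by $\epsilon_Y$ once $Y$ is large. This has two consequences.

(b) For given $f$ and all large $Y$ we have $\phi_V(f)=\int_Gf(g)\tr(\epsilon_Yg)\,dg$.

(c) If $v\in V$ and $e_Dv=0$ for all $D\in\cB$, then $v=0$.

For (c), note that $\epsilon_Rv$ is orthogonal to every $V_D$ with $D\in R$, for any $P_R$-invariant inner product on $V_R$. So $\epsilon_Rv=0$ for all $R$.

\proclaim{Theorem 2.5} For $g\in B$ and $Y$ as in 2.4 we have
$$\tr(\epsilon_Yg)=\sum_{R\cap Y\ne\emptyset,\ gR=R}c(R)\tr(g,V_R).$$
\endproclaim
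\noindent{\it Proof.}
For a spherical residue $R$ define $\tau_R:R\to R$ by $\tau_R(D)=\pr_R(gD)$. The projection of a residue is a residue. So the sets $\tau_R^k(R)$ form a decreasing sequence of residues; let $R_\infty$ be its final value.

Call a spherical residue $Q$ {\it stable} if $\tau_Q$ is bijective. Write $Q\preceq R$ if $Q\subset R$ and $\tau_R(Q)\subset Q$. In that case $\tau_Q$ is the restriction of $\tau_R$, so $\preceq$ is a partial order. The residue $R_\infty$ is stable and $R_\infty\preceq R$. For stable $Q$, the relations $Q\preceq R$ and $Q\preceq R_\infty$ are equivalent.

By 2.3(a), for $D\in R$ the operator $\epsilon_Rg$ maps $V_D$ into $V_{\tau_R(D)}$. So a power of $\epsilon_Rg$ maps $V$ into $V_{R_\infty}$. On that space $\epsilon_Rg$ agrees with $\epsilon_{R_\infty}g$, again by 2.3(a). Hence $\tr(\epsilon_Rg)=\tr(\epsilon_{R_\infty}g)$. Since $\tau_R$ preserves $R\cap Y$, the residue $R$ meets $Y$ if and only if $R_\infty$ does. Therefore
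$$\tr(\epsilon_Yg)=\sum_{Q\text{ stable},\ Q\cap Y\ne\emptyset}n(Q)\tr(\epsilon_Qg),\qquad n(Q)=\sum_{R;R_\infty=Q}c(R).$$
If $gQ=Q$, then every $R\supset Q$ satisfies $gR=R$ and $R_\infty=R$. So $n(Q)=c(Q)$. It remains to show that $n(Q)=0$ if $Q$ is stable and $gQ\ne Q$.

Let $J$ be the type of such a $Q$. We have $\pr_Q(gQ)=Q$. By \cite{AB, 5.3.2}, the element $x=\delta(\pr_Q(D),D)$ is the same for all $D\in gQ$, it is the shortest element of $W_JxW_J$, and it normalizes $W_J$. Since $gQ\ne Q$, we have $x\ne1$. If $w_J$ is the longest element of $W_J$, then $w_Jx=xw_J$ has length $l(x)+l(w_J)$. Hence $J\cup\cL(x)$ is contained in $\cL(w_Jx)$ and is spherical.

A spherical residue $R\supset Q$ satisfies $Q\preceq R$ if and only if its type is disjoint from $\cL(x)$. So 2.4(a) gives
$$\sum_{Q'\text{ stable},\ Q\preceq Q'}n(Q')=\sum_{R;Q\preceq R}c(R)=0.$$
No $Q'$ in the first sum satisfies $gQ'=Q'$, for then $gQ=\tau_{Q'}(Q)\subset Q$. Descending induction on $\sharp J$ now gives $n(Q)=0$. \qed

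\head 3. Calculation of $\phi_V$ on regular double cosets\endhead
\subhead 3.1\endsubhead
We call $w\in W$ {\it regular} if for every $k\ge1$ we have $l(w^k)=kl(w)$ and $w^k$ stabilizes no wall. Let $N(x)$ be the set of walls which separate $1$ from $x$. The condition on lengths says that the sets $w^jN(w)$, $j\in\ZZ$, are disjoint.

In an affine Weyl group the strictly dominant translations are regular. For an indecomposable Cartan matrix of indefinite type, any Coxeter element $w$ is regular. Indeed, the condition on lengths is proved in \cite{Sp}. It implies that the roots in a finite orbit of $w$ all have the same sign. Their sum is fixed by $w$, hence is orthogonal to all coroots, and this is excluded by \cite{K, 4.3}.

\proclaim{Theorem 3.2} If $w$ is regular, then the restriction of $\phi_V$ to $BwB$ is the constant function $q_w^{-1}\tr(\fT_w,V^B)$.
\endproclaim

\subhead 3.3\endsubhead
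Let $g\in BwB$, so that $\delta(C_0,g^kC_0)=w^k$ for all $k$. We show:

(a) if $D,D'\in\cB$, then $e_{D'}g^{k+k'}e_D=e_{D'}g^{k'}e_Bg^ke_D$ for all large $k,k'$.

The sequence $d(C_0,g^kD)-kl(w)$ is nonincreasing and bounded below, so it is eventually constant. Hence there is $x\in W$ such that $\delta(C_0,g^kD)=w^kx$ for large $k$. Similarly $\delta(C_0,g^{-k'}D')=w^{-k'}x'$ for large $k'$. We have
$$\align N(w^kx)&\subset w^kN(x)\cup\bigcup_{j\ge0}w^jN(w),\\
N(w^{-k'}x')&\subset w^{-k'}N(x')\cup\bigcup_{j<0}w^jN(w).\endalign$$
As $w$ is regular, the finite set $N(w)\cup N(x)\cup N(x')$ is disjoint from its translate by $w^j$ when $|j|$ is large. So $N(w^kx)$ and $N(w^{-k'}x')$ are disjoint for large $k,k'$. This means that $C_0$ lies on a minimal gallery from $g^{-k'}D'$ to $g^kD$. Now (a) follows from 1.3(c).

Let $K$ be an open subgroup of $B$. The space $V^K$ lies in a finite sum of spaces $V_D$. By 2.4(c) there is a finite $K$-stable set of chambers $D'$ such that the $e_{D'}$ have no common kernel on $V^K$. A vector of $V$ killed by all these $e_{D'}$ is then killed by $e_K$. So (a) implies:

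(b) $e_Kg^{k+k'}e_K=e_Kg^{k'}e_Bg^ke_K$ for all large $k,k'$.

\subhead 3.4\endsubhead
Fix an open subgroup $K_0$ of $B$ and put $K_n(g)=\bigcap_{j=0}^ng^jK_0g^{-j}$. By \cite{Wi, Lemma 1} there is an $n$ such that $K=K_n(g)$ is a product $K_-K_+$ of compact subgroups with $gK_-g^{-1}\subset K_-$ and $g^{-1}K_+g\subset K_+$. Then $e_K=e_{K_-}e_{K_+}$. Hence $A=e_Kge_K$ satisfies $A^m=e_Kg^me_K$ for $m\ge1$. By 3.3(b), for all large $m$ we have
$$\tr(A^m)=\tr(e_BA^m)=\tr(e_Bg^me_B)=\tr((q_w^{-1}\fT_w)^m,V^B).$$
So $A$ and $q_w^{-1}\fT_w$ have the same nonzero eigenvalues, with multiplicities, and the equality holds also for $m=1$. In other words, the mean value of $\phi_V$ on $gK_n(g)$ is $q_w^{-1}\tr(\fT_w,V^B)$.

The set $gK_n(g)$ is the fibre through $g$ of the map $h\mapsto(hK_0,h^2K_0,\dots,h^{n+1}K_0)$. So any two sets of this form are nested or disjoint. By compactness, each coset $gK_0\subset BwB$ is a finite disjoint union of sets on which $\phi_V$ has the above mean value. Since $K_0$ is arbitrary, Theorem 3.2 follows. \qed

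\head 4. Calculation of $\phi_V$ on $tU$\endhead
\subhead 4.1\endsubhead
From now on $G$ is as in 1.1. The roots in 1.3 are identified with the real roots. Let $X$ be the character lattice of the root datum and let $T=\text{\rm Hom}(X,F_q^*)$. Each root has an image in $X$, so it defines a homomorphism $T\to F_q^*$. The group $T$ fixes $\cA$ pointwise. We use the same letter for an element of $T$ and for its image in $G$.

For $C\in\cA$ let $U_C$ be the closed subgroup generated by the root subgroups $U_\gamma\subset G_\gamma$ with $C\in\gamma$. Thus $U=U_{C_0}$. We need the following standard facts, see \cite{T}, \cite{RR, \S1}.

(a) $U_C$ is a normal pro-$p$ subgroup of $G_C$, and $G_C=U_CT$.

(b) Let the panel $\pi$ border $\gamma$ and let $\pi\cap\gamma=\{C\}$. One can identify $\pi-\{C\}$ with $F_q$ so that $U_C$ acts by translations, $U_\gamma$ gives all translations, and $t\in T$ acts as multiplication by $\gamma(t)$. The point $0$ is the second chamber of $\pi\cap\cA$.

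By (a), $U_C$ contains every pro-$p$ subgroup of $G_C$, and it has the same orbits on $\cB$ as $G_C$. Let $\cR$ be the set of spherical residues which meet $\cA$. We show:

(c) if $R\in\cR$ and $u\in U$ fixes $R\cap\cA$ pointwise, then $u$ acts trivially on $R$.

Let $C\in R\cap\cA$. Then $u\in U_C$, so by (b) it fixes every chamber of $R$ adjacent to $C$. It also fixes a chamber of $R$ opposite to $C$. The rigidity theorem for spherical buildings \cite{AB, 5.9} gives (c).

\subhead 4.2\endsubhead
We fix $t\in T$; its order is prime to $p$. Let $L$ be a pro-$p$ subgroup of $G$ normalized by $t$ and let $L^t$ be the centralizer of $t$ in $L$. We have:

(a) if $\langle t\rangle L$ acts continuously on a finite set on which $L$ is transitive, then $L^t$ is transitive on the fixed points of $t$;

(b) the map which sends $F$ to $u\mapsto F(tu)$ is a bijection from the locally constant functions on $tL$ invariant under conjugation by $L$ to the locally constant class functions on $L^t$. It preserves products, sup norms and mean values.

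Assertion (a) is Glauberman's lemma \cite{I, 13.8, 13.9}, extended to profinite groups by compactness. In (b), suppose first that $L$ is finite. The sets $y\,tL^ty^{-1}$, $y\in L/L^t$, are disjoint, since their elements have $p'$-part $yty^{-1}$. By counting, they cover $tL$, and (b) follows. The general case reduces to this one: by (a), $L^t$ maps onto $(L/L_1)^t$ for any open normal $t$-stable subgroup $L_1$.

Let $\cD_t$ be the set of $x\in W$ which lie in every positive root $\gamma$ with $\gamma(t)=1$. We show:

(c) $U_C^t=U^t$ for all $C\in\cD_t$.

It suffices to compare $U_C^t$ and $U_{C'}^t$ when $C,C'\in\cA$ are adjacent across the wall of a root $\gamma$ with $\gamma(t)\ne1$. By 4.1(b), $C$ and $C'$ are the only chambers of their panel fixed by $t$. So $U_C^t$ fixes $C'$, and therefore $U_C^t\subset U_{C'}^t$. By symmetry the two groups are equal.

\subhead 4.3\endsubhead
Let $f$ be a locally constant class function on $U^t$ and let $F$ be the corresponding function on $tU$. Let $\theta(f)$ be the mean value of $F\phi_V$ on $tU$, that is, $\phi_V(F)$ divided by the volume of $U$. By 2.4(b) and 4.2(b), $\theta(f)$ is the mean value of $f(u)\tr(\epsilon_Ytu)$ over $u\in U^t$, for all large $Y$.

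The same calculation shows that $\theta(f)$ does not change if $U$ is replaced by a $t$-stable open subgroup which contains $U^t$. Let $C\in\cD_t$. We apply this remark to $U\cap U_C$, first with base chamber $C_0$ and then with base chamber $C$. We obtain:

(a) in the definition of $\theta(f)$ one may replace $U$ by $U_C$, for any $C\in\cD_t$.

For $u\in U^t$, a residue is stabilized by $tu$ if and only if it is stabilized by both $t$ and $u$. Each $U$-orbit of spherical residues contains exactly one $R\in\cR$. By 4.2(a), the members of this orbit stabilized by $t$ form the $U^t$-orbit of $R$. So Theorem 2.5 gives, for all large $Y$,
$$\theta(f)=\sum_{R\in\cR,\ R\cap Y\ne\emptyset}c(R)\theta_R(f),\tag b$$
where $\theta_R(f)$ is the mean value of $f(u)\tr(tu,V_R)$ over $u\in U^t\cap P_R$.

\proclaim{Theorem 4.4} If $t$ is very regular, then the restriction of $\phi_V$ to $tU$ is the constant function $\dim V^B$.
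\endproclaim
\noindent{\it Proof.}
Here $\cD_t=\cA$. By 4.2(c) and 4.1(c), $U^t$ acts trivially on every $R\in\cR$. By 4.3(b), $\theta(f)$ is then $\theta(1)$ times the mean value of $f$. Since $\phi_V$ is invariant under conjugation by $U$, it is constant on $tU$, with value $\theta(1)=\tr(t,V^U)$. Finally $V^U=V^B$ by 1.3(d). \qed

\subhead 4.5\endsubhead
We return to an arbitrary $t\in T$. For $i\in I$ let $m_i$ be the multiplicity of $-1$ as an eigenvalue of $\fT_{s_i}$ on $V^B$. If $\pi$ is a panel of type $i$, then $\CC[\pi]$ is the sum of the unit representation of $P_\pi$ and an irreducible representation $\rho$. The generator $\fT_{s_i}$ acts by $q$ on the chamber-fixed vectors of the first and by $-1$ on those of the second. So $V_\pi$ is the sum of $m_i$ copies of $\rho$ and a trivial representation. In particular, if all $m_i$ vanish, then $G$ acts trivially on $V$.

We put
$$\Sigma_{t,i}=\{x\alpha_i;x\in\cD_t,(x\alpha_i)(t)=1\}.$$
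This is a set of positive roots. For $\beta\in\Sigma_{t,i}$ choose such an $x$, put $C=x$, $C'=xs_i$, and let $\pi_\beta$ be the panel containing $C$ and $C'$. By 4.1(b), the action on $\pi_\beta-\{C\}$ gives a homomorphism $\eta_\beta:U_C\to F_q$, which is invariant under $t$. By 4.2(c) we can restrict it to $U^t$. We show:

(a) if $\psi$ is a nontrivial character of $F_q$, then $\theta(\psi\circ\eta_\beta)=m_i$.

Let $e$ be the average of the operators $\psi(\eta_\beta(u))u$ over $u\in U_C$. It is a projection which commutes with $t$. By 4.3(a) we have $\theta(\psi\circ\eta_\beta)=\tr(t,eV)$. Since $\cB=U_C\cA$, we have $eV=\sum_{D\in\cA}eV_D$.

If $D\in\beta$, then $U_\beta$ acts trivially on $V_D$, so $eV_D=0$. Now let $D\in-\beta$. Every $D_1\in G_{C'}D$ satisfies $\delta(C,D_1)=\delta(C,D)$ and has projection $C'$ on $\pi_\beta$. So $D_1=uD$ for some $u\in U_C$ which fixes $C'$, that is, for some $u\in\ker\eta_\beta$. By 1.3(d) we get $eV_D\subset eV_{C'}$.

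Thus $eV=eV_{C'}=eV_{\pi_\beta}$. The element $t$ acts trivially on $eV_{C'}$, and $e$ has rank $1$ on $\rho$ and rank $0$ on the unit representation. This proves (a).

We can now state the main result.

\proclaim{Theorem 4.6} Assume that $W$ is irreducible, infinite and not affine. There are constants $\kappa,q_0$, depending only on the root datum, and for each $q$ a subset $T'\subset T$, independent of $V$, such that $\sharp T'\le\kappa\,\sharp T/(q-1)$ and the following hold.

(i) Let $t\in T-T'$ and let $i\in I$ be such that $m_i>0$. If $\beta(t)=1$ for some $\beta\in W\alpha_i$, then $\phi_V$ is nowhere a measure on $tU$.

(ii) If $q\ge q_0$, then for every $i\in I$ there exist $t\in T-T'$ and $\beta\in W\alpha_i$ with $\beta(t)=1$.

In particular, if $q\ge q_0$ and $G$ acts nontrivially on $V$, then $\phi_V$ is nowhere a measure on some coset $tU$.
\endproclaim

For $V=\bold S$ all $m_i$ are equal to $1$. Together with Theorem 4.4 this gives the following.

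\proclaim{Corollary 4.7} In the setup of 4.6 let $t\in T-T'$. If $t$ is very regular, then $\phi_{\bold S}=1$ on $tU$. Otherwise $\phi_{\bold S}$ is nowhere a measure on $tU$.
\endproclaim

\head 5. Proof of Theorem 4.6\endhead
We begin with a criterion which is valid for all $q$. It is proved in 5.2--5.4.

\proclaim{Proposition 5.1} Let $t\in T$ and $i\in I$, with $m_i>0$. Assume that for every finite set $S$ of roots, some $\beta\in\Sigma_{t,i}$ is parallel to all roots in $S$. Then $\phi_V$ is nowhere a measure on $tU$.
\endproclaim

\subhead 5.2\endsubhead
Suppose that $\phi_V$ is a measure on a nonempty compact open set $O\subset tU$. This set has finitely many conjugates under $U$, and we may replace it by their union. Let $f_0$ be the characteristic function of $\{u\in U^t;tu\in O\}$. By 4.2(b) its mean value $\mu$ is positive, and there is a constant $M$ such that
$$|\theta(f_0f)|\le M\sup|f|\tag a$$
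for all locally constant class functions $f$ on $U^t$.

Choose an open normal subgroup $K$ of $B$ with $K\subset U$ and $OK=O$. Then $f_0$ is a function on $U^t/K^t$. Let $\Delta$ be the set of positive roots $\gamma$ with $\gamma(t)=1$, and let $S=S(K)\cap\Delta$. We put
$$Z_\gamma=U^t\cap G_\gamma\quad(\gamma\in S),\qquad Z_\gamma=K^t\cap G_\gamma\quad(\gamma\in\Delta-S).$$
For $\gamma\in\Delta$ the following hold.

(b) $Z_\gamma$ acts trivially on every $R\in\cR$ with $R\cap\cA\subset\gamma$.

(c) If the panel $\pi$ borders $\gamma$, then $Z_\gamma$ is transitive on $\pi-\gamma$.

Indeed, (b) follows from 4.1(c). Since $t$ acts trivially on $\pi$, (c) follows from 2.1, 4.1(b) and 4.2(a). Next we show:

(d) an open subgroup $L$ of $U^t$ which contains $U^t\cap G_\cA$ and all the $Z_\gamma$ is equal to $U^t$.

Let $u\in U^t$. Its fixed set $\cA^u$ in $\cA$ is convex and contains $C_0$. Let $C'\in\cA-\cA^u$ be adjacent to some $C\in\cA^u$, and let $\gamma$ be the root which contains $C$ but not $C'$. By convexity $\cA^u\subset\gamma$, so $\gamma$ is positive. The element $t$ fixes the three distinct chambers $C,C',uC'$, so $\gamma(t)=1$. By (c) there is $z\in Z_\gamma$ such that $zu$ fixes $\cA^u\cup\{C'\}$.

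Repeating this step, we find elements of $Lu$ which fix arbitrarily large finite subsets of $\cA$. As $Lu$ is compact, it meets $G_\cA$. Hence $u\in L$, and (d) is proved.

\subhead 5.3\endsubhead
By hypothesis we can choose roots $\beta_1,\beta_2,\dots$ in $\Sigma_{t,i}$ which are parallel to each other and to all roots in $S$. In particular $\beta_a\notin S$, so $Z_{\beta_a}\subset K^t$. We write $\pi_a,\eta_a$ for $\pi_{\beta_a},\eta_{\beta_a}$.

Let $\gamma\in\Delta$ be parallel to $\beta_a$. Since $\cD_t\subset\gamma$, both chambers of $\pi_a\cap\cA$ lie in $\gamma$. So $\gamma$ meets both $\beta_a$ and $-\beta_a$. It follows that $-\gamma$ is either disjoint from $-\beta_a$ or contained in it.

If $\gamma=\beta_b$ with $b\ne a$, the second case is excluded, because $\beta_a$ meets $-\beta_b$. So the sets $-\beta_a$ are pairwise disjoint. For each $\gamma\in S$ the second case can then occur for at most one $a$, and we discard these finitely many indices. We show:

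(a) if $R\in\cR$ meets $-\beta_a$, then $R\cap\cA\subset\gamma$ for all $\gamma\in S\cup\{\beta_b;b\ne a\}$.

Otherwise $R\cap\cA$ meets the two disjoint sets $-\beta_a$ and $-\gamma$, so it is cut by both walls. Then $r_{\beta_a}$ and $r_\gamma$ lie in the finite stabilizer of $R\cap\cA$ in $W$. This is impossible for parallel roots.

Taking $R=\pi_a$ in (a) and using 5.2(b),(c), we obtain:

(b) $\eta_a(Z_{\beta_a})=F_q$, and $\eta_a(Z_{\beta_b})=0$ for $b\ne a$.

\subhead 5.4\endsubhead
Let $A$ be a nonempty finite set of indices. Let $\chi=\prod_{a\in A}\psi_a\circ\eta_a$, where the $\psi_a$ are nontrivial characters of $F_q$. We show:

(a) $\theta(f_0\chi)=\mu m_i$ if $\sharp A=1$, and $\theta(f_0\chi)=0$ if $\sharp A\ge2$.

We use 4.3(b). Suppose first that $R\cap\cA\subset\beta_a$ for some $a\in A$. Right translation by $Z_{\beta_a}$ preserves the functions $f_0(u)$ and $\tr(tu,V_R)$ on $U^t\cap P_R$. On the other hand $\chi$ is a nontrivial character of $Z_{\beta_a}$, by 5.3(b). Hence $\theta_R(f_0\chi)=\theta_R(\chi)=0$. If $\sharp A\ge2$, then by 5.3(a) this applies to every $R\in\cR$, and the second half of (a) follows.

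Now let $A=\{a\}$ and suppose that $R$ meets $-\beta_a$. Let $Z$ be the group of elements of $U^t$ which act trivially on $R$ and on $\pi_a$. It contains $U^t\cap G_\cA$ by 4.1(c). It contains $Z_\gamma$ for $\gamma\in S$, by 5.3(a) and 5.2(b). So $ZK^t=U^t$ by 5.2(d). Hence the average of $f_0(uz)$ over $z\in Z$ is $\mu$, for every $u$. Since $\chi(u)\tr(tu,V_R)$ is right invariant under $Z$, we get $\theta_R(f_0\chi)=\mu\theta_R(\chi)$.

This last equality therefore holds for all $R\in\cR$, and $\theta(f_0\chi)=\mu\theta(\chi)$. By 4.5(a) this is $\mu m_i$, and (a) is proved.

Fix a nontrivial character $\psi$ of $F_q$ and put
$$f_n=\prod_{a=1}^n\Bigl(1+\frac{\sqrt{-1}}{2\sqrt n}\,(\psi+\bar\psi)\circ\eta_a\Bigr).$$
Then $|f_n|^2\le(1+1/n)^n<3$. Expanding the product and using (a), we find
$$\theta(f_0f_n)=\theta(f_0)+\sqrt{-1}\,\sqrt n\,\mu m_i.$$
For large $n$ this contradicts 5.2(a). Proposition 5.1 is proved. \qed

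\subhead 5.5\endsubhead
We now assume that $W$ is irreducible, infinite and not affine. Let $\Bbb E$ be the quotient of the real reflection representation of $W$ by the radical of the form with matrix $-\cos(\pi/m_{jk})$, where $m_{jk}$ is the order of $s_js_k$. The induced form $(\,,)$ on $\Bbb E$ is nondegenerate and indefinite, and $\dim\Bbb E\ge3$. Each root $\gamma$ determines a vector $v_\gamma\in\Bbb E$ with $(v_\gamma,v_\gamma)=1$, compatibly with the action of $W$. By a theorem of Benoist and de la Harpe \cite{BH}, the image of $W$ is Zariski dense in the orthogonal group $O(\Bbb E)$.

Let $\cX$ be the set of nonzero proper linear subspaces of $\Bbb E$. We write $\|\cdot\|$ for the $\ell^1$-norm of a function on $\cX$. We show:

(a) there is $h>0$ such that $h\|F\|\le\max_{j\in I}\|s_jF-F\|$ for every function $F\ge0$ on $\cX$ with finite support.

The argument is that of Furstenberg. If (a) fails, a weak limit of normalized functions $F$ gives a $W$-invariant probability measure on a Grassmannian contained in $\cX$. We embed this Grassmannian in a projective space. The stabilizer in $PGL_n(\RR)$ of a probability measure on projective space has finite index in the real points of its Zariski closure \cite{Z, 3.2}. So our measure is invariant under the identity component of $O(\Bbb E)$.

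That group is generated by unipotent one parameter subgroups. Every orbit of such a subgroup in projective space converges to a fixed point. By Poincar\'e recurrence, the measure is therefore carried by subspaces invariant under the identity component. There are no such subspaces in $\cX$, and (a) follows.

\subhead 5.6\endsubhead
Fix $i\in I$. Let $T'_i$ be the set of $t\in T$ for which $\{v_\beta;\beta\in\Sigma_{t,i}\}$ is nonempty and lies in a finite union of proper affine subspaces of $\Bbb E$. We take $T'=\bigcup_iT'_i$. We first bound its size.

For $t\in T'_i$ there is a smallest such union. Let $L_1,\dots,L_n$ be its irreducible components. Let $L'_k\in\cX$ be the direction of $L_k$ if $\dim L_k>0$, and the line through the nonzero point $L_k$ otherwise. Let $F_t$ be the average of the characteristic functions of the points $L'_1,\dots,L'_n$ of $\cX$. Then $F=\sum_{t\in T'_i}F_t$ has norm $\sharp T'_i$.

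Let $j\in I$ and suppose that $\alpha_j(t)\ne1$. Then $s_j\in\cD_t$. It follows that $\cD_{s_j(t)}=s_j\cD_t$ and $\Sigma_{s_j(t),i}=s_j\Sigma_{t,i}$. So if $t\in T'_i$, then $s_j(t)\in T'_i$ and $F_{s_j(t)}=s_jF_t$. Only the $t$ with $\alpha_j(t)=1$ can therefore contribute to $s_jF-F$.

The image of a root in $X$ is a primitive vector or twice a primitive vector, because it takes the value $2$ on the coroot. So its kernel in $T$ has at least $\sharp T/(q-1)$ and at most $2\sharp T/(q-1)$ elements. Hence $\|s_jF-F\|\le4\sharp T/(q-1)$. By 5.5(a) we obtain
$$\sharp T'\le\kappa\,\sharp T/(q-1),\qquad\kappa=4\,\sharp I/h.$$

We prove 4.6(i). Let $x\in W$ have minimal length subject to $(x\alpha_i)(t)=1$. If a positive root $\gamma$ with $\gamma(t)=1$ did not contain $x$, then $r_\gamma x$ would be a shorter element with the same property. So $x\in\cD_t$, and $\Sigma_{t,i}\ne\emptyset$.

Let $S$ be a finite set of roots. The finite subgroups of $W$ have bounded order, so $(v_\beta,v_\gamma)$ takes only finitely many values on pairs of roots which are not parallel. Hence the $v_\beta$ for which $\beta$ fails to be parallel to some $\gamma\in S$ lie in a finite union of affine hyperplanes. Since $t\notin T'_i$, some $\beta\in\Sigma_{t,i}$ is parallel to all roots in $S$. So 4.6(i) follows from Proposition 5.1.

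We prove 4.6(ii). The orbit $W\alpha_i$ is infinite, by 5.5(a). The Cartan matrix has indefinite type. So by \cite{K, 4.3} there is a linear combination of the simple coroots on which all simple roots are negative. It follows that the map $W\alpha_i\to X$ has finite fibres. Its image has at most four points on any line.

We can therefore choose an integer $k>\kappa$ and roots $\gamma_1,\dots,\gamma_k\in W\alpha_i$ whose images in $X$ are pairwise linearly independent. This choice does not depend on $q$. The kernels in $T$ of two of these roots have at most $b\,\sharp T/(q-1)^2$ elements in common, where $b$ is independent of $q$. So the union of the $k$ kernels has at least
$$k\,\sharp T/(q-1)-k^2b\,\sharp T/(q-1)^2$$
elements. For large $q$ this exceeds $\sharp T'$. Theorem 4.6 is proved. \qed

\subhead 5.7\endsubhead
Proposition 5.1 can sometimes be applied directly for small $q$. Assume that $\sharp I\ge3$, that all off-diagonal entries of the Cartan matrix are even and nonzero, that $X$ is the root lattice and that $q$ is odd. Then $W$ is a free product of groups of order $2$, and any two roots with distinct walls are parallel.

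Fix $i\in I$. Define $t$ by $\alpha_i(t)=1$ and $\alpha_j(t)=-1$ for $j\ne i$. This element is fixed by $W$. Hence $\cD_t=W_{I-\{i\}}$, and $\Sigma_{t,i}=W_{I-\{i\}}\alpha_i$ is infinite. So $\phi_V$ is nowhere a measure on $tU$ whenever $m_i>0$. For these groups the last assertion of Theorem 4.6 holds for every odd $q$.

\widestnumber\key{BLPS}
\Refs
\ref\key{AB}\by P. Abramenko and K. S. Brown\book Buildings: theory and applications\bookinfo Grad. Texts in Math. 248\publ Springer\yr2008\endref
\ref\key{AG}\by A. Aizenbud, D. Gourevitch, D. Kazhdan, E. Sayag, I. Glazer and Y. Hendel\paper On Harish-Chandra's integrability theorem in positive characteristic\jour arXiv:2602.16389\endref
\ref\key{BH}\by Y. Benoist and P. de la Harpe\paper Adh\'erence de Zariski des groupes de Coxeter\jour Compositio Math.\vol140\yr2004\pages1357-1366\endref
\ref\key{BLPS}\by I. Benjamini, R. Lyons, Y. Peres and O. Schramm\paper Group-invariant percolation on graphs\jour Geom. Funct. Anal.\vol9\yr1999\pages29-66\endref
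\ref\key{B}\by A. Borel\paper Admissible representations of a semi-simple group over a local field with vectors fixed under an Iwahori subgroup\jour Invent. Math.\vol35\yr1976\pages233-259\endref
\ref\key{CL}\by P.-E. Caprace and J. L\'ecureux\paper Combinatorial and group-theoretic compactifications of buildings\jour Ann. Inst. Fourier\vol61\yr2011\pages619-672\endref
\ref\key{CLT}\by P.-E. Caprace, A. Lou\'e and A. Thom\paper Metric structure in Hecke-induced modules for groups acting on buildings\jour arXiv:2611.30901\endref
\ref\key{CT}\by P.-E. Caprace and A. Thom\paper On the Howe-Moore property for automorphism groups of buildings\jour arXiv:2606.27993\endref
\ref\key{C}\by W. Casselman\paper Characters and Jacquet modules\jour Math. Ann.\vol230\yr1977\pages101-105\endref
\ref\key{CGH}\by R. Cluckers, J. Gordon and I. Halupczok\paper Local integrability results in harmonic analysis on reductive groups in large positive characteristic\jour Ann. Sci. \'Ecole Norm. Sup.\vol47\yr2014\pages1163-1195\endref
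\ref\key{DJ}\by J. Dymara and T. Januszkiewicz\paper Cohomology of buildings and of their automorphism groups\jour Invent. Math.\vol150\yr2002\pages579-627\endref
\ref\key{H}\by Harish-Chandra\book Admissible invariant distributions on reductive $p$-adic groups\bookinfo Univ. Lecture Series 16\publ Amer. Math. Soc.\yr1999\endref
\ref\key{HS}\by X. He and F. Schremmer\paper Cocenter of Hecke algebras of Kac-Moody groups\jour arXiv:2609.12385\endref
\ref\key{HR}\by K. Hristova and D. Rumynin\paper Kac-Moody groups and cosheaves on Davis building\jour arXiv:1704.07880\endref
\ref\key{I}\by I. M. Isaacs\book Character theory of finite groups\publ Academic Press\yr1976\endref
\ref\key{K}\by V. G. Kac\book Infinite dimensional Lie algebras\bookinfo third edition\publ Cambridge Univ. Press\yr1990\endref
\ref\key{KL}\by J.-L. Kim and G. Lusztig\paper On the Steinberg character of a semisimple $p$-adic group\jour arXiv:1204.4712\endref
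\ref\key{L}\by G. Lusztig\paper Parabolic character sheaves, I\jour Moscow Math. J.\vol4\yr2004\pages153-179\endref
\ref\key{MS}\by R. Meyer and M. Solleveld\paper Resolutions for representations of reductive $p$-adic groups via their buildings\jour J. Reine Angew. Math.\vol647\yr2010\pages115-150\endref
\ref\key{RR}\by B. R\'emy and M. Ronan\paper Topological groups of Kac-Moody type, right-angled twinnings and their lattices\jour Comment. Math. Helv.\vol81\yr2006\pages191-219\endref
\ref\key{SS}\by P. Schneider and U. Stuhler\paper Representation theory and sheaves on the Bruhat-Tits building\jour Publ. Math. IHES\vol85\yr1997\pages97-191\endref
\ref\key{Sp}\by D. Speyer\paper Powers of Coxeter elements in infinite groups are reduced\jour Proc. Amer. Math. Soc.\vol137\yr2009\pages1295-1302\endref
\ref\key{T}\by J. Tits\paper Uniqueness and presentation of Kac-Moody groups over fields\jour J. Algebra\vol105\yr1987\pages542-573\endref
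\ref\key{Wi}\by G. Willis\paper The structure of totally disconnected, locally compact groups\jour Math. Ann.\vol300\yr1994\pages341-363\endref
\ref\key{Z}\by R. J. Zimmer\book Ergodic theory and semisimple groups\publ Birkh\"auser\yr1984\endref
\endRefs
\enddocument
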